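\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{PF-Gen: A Storage-Optimal Projective Fragment Generator\\ for PXD Background at Belle II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulating the Belle II pixel vertex detector (PXD) takes more background frames than production sites can store. PE-GAN and its successors replace the frames by a network, but come with no bound on the error this causes in tracking. We construct an on-demand generator that has such a bound for every background distribution. It keeps fragments of many frames, arranged by a finite projective geometry, and uses the signal tracks to choose a fragment. Every observable that reads the PXD only near $k$ given tracks is reproduced without bias. In a grid model of the detector with $n$ cells and the storage of $M$ frames, the worst-case mean squared error is asymptotically $4/(nM)$ for one track and, on a fine grid, $M^{-k/(k-1)}$ for $k\ge2$ tracks. We prove that both are optimal among all generators, including the constants. We also prove that a generator that ignores the signal, as the existing PXD models do, cannot get below order $\min\{1/M,1/\sqrt{nM}\}$ and $1/M$, respectively, whatever its architecture. For one track and $n=1024$, it needs over 3~GB to match the guarantee that we obtain with 31~MB. All results are analytic, and no simulation is reported.
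\end{abstract}

\section{Introduction}

Measurements of decay vertices at Belle II~\cite{b2} depend on attaching the right hits to each track close to the interaction point. Beam background supplies wrong hits, so it has to be present in the simulation. The experiment includes it by overlaying recorded background frames on simulated signal events~\cite{mcrd}. Whatever replaces a supply of independent frames, be it a network or a small reused library, shifts the mean of an observable. The shift stays the same however many events are produced, and is therefore a systematic uncertainty.

Hashemi et al.~\cite{pegan} introduced PE-GAN to generate PXD background on demand. They left open the size of this uncertainty for tracking efficiency, fake rate and resolution. Here we ask how small it can be guaranteed to be for a given amount of storage, and we give a generator that attains the answer.

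\section{Pixel Vertex Detector}

The PXD has 40 sensors of $250\times768$ pixels in two layers. We call the 40 hitmaps of one readout a \emph{frame}. In the setting of~\cite{pegan} a frame takes about 200~kB, charges below 7~ADU are suppressed, and 40\,000 frames are available for training.

Very little of a frame matters to any one track. Tracks found in the outer detectors are extrapolated inwards, and PXD hits are sought in windows around the intercepts. The region-of-interest readout of the PXD rests on the same fact~\cite{b2}.

\subsection{The Problem}\label{sec:problem}

Let $X$ be a background frame with distribution $P$. We assume nothing about $P$. In particular, sensors and layers may be correlated in any way. Let $S$ be the rest of the simulated event, including the signal and the response of the outer detectors. As in earlier PXD generators, $S$ and $X$ are taken to be independent.

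The event determines a nonempty set of pixels $R(S)$, the \emph{request}, which contains the search windows of the tracks of interest. An \emph{observable} is a square-integrable function $f(S,X)$ that depends on $X$ only through its restriction $X_{R(S)}$. Any reconstruction algorithm that reads only these pixels is allowed. Examples are the indicator of a wrong hit assignment, a bin or a moment of the $d_0$ residual, and a bin of the residual of a two-track vertex.

A \emph{generator} is a fixed sampling program with a stored parameter $\theta$. Given $S$, it returns a frame $Y$. It has \emph{storage} $M$ if $\theta$ takes as many bits as $M$ frames. Training and sampling may share a random seed that is independent of $P$ and is not counted. Training does not know $f$, since one Monte Carlo campaign serves many later analyses. We define the shift and the worst-case error by
\begin{equation}
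\Delta_f=\E[f(S,Y)\mid\theta,\text{seed}]-\E f(S,X),\qquad
\Err^2=\sup_{P}\ \sup_{|f|\le1}\ \E\,\Delta_f^2 ,
\end{equation}
where the last expectation is over the training and the seed. A generator is \emph{unbiased} if $\E\Delta_f=0$ for all $P$ and $f$. It is \emph{blind} if the distribution of $Y$ does not depend on $S$. Reusing $M$ complete frames is blind and unbiased, and has $\Err^2=1/M$.

\section{PXD Background Generation}

The first PXD generator was a Wasserstein GAN~\cite{srebre}. PE-GAN~\cite{pegan} added conditioning on the sensor. IEA-GAN~\cite{iea} improved on it in image quality and tracking, and learned part of the correlation between sensors. YonedaVAE~\cite{yoneda} generates point clouds and extrapolates in luminosity. Flows and diffusion models have recently been applied to tracker background at a muon collider~\cite{bib}. All these models are blind, and their accuracy is assessed empirically on chosen observables; see~\cite{valid} for validation methods. Reuse of stored events has been studied for LHC pile-up~\cite{atlas} and for air showers~\cite{reuse}.

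A better generator has to meet three requirements:
\begin{enumerate}
\item Correct correlations. Shuffling sensors between events changes the helix resolutions~\cite{iea}, so the pixels of a request must have the right joint distribution.
\item Diversity. To go below $1/M$, the generator has to draw on many more than $M$ frames.
\item A guarantee that also covers observables that nobody has validated.
\end{enumerate}

Our tools have precedents. Collecting only some of the variables for each sampled unit is the idea of split questionnaires~\cite{split}. Covering all $k$-subsets by projective hyperplanes is classical, and coverings induced from it at random appear in~\cite{gkp}. Product-form estimators~\cite{product} lower the variance by recombining parts of samples, but need the parts to be independent. The lower bounds closest to ours are the encoding arguments of Liberty et al.~\cite{itemset}, who show that storing complete records is essentially optimal, in many regimes, for individual $k$-attribute frequencies. Our observables are averages over the position of the tracks, and this changes the answer. To our knowledge, the generator, its error rates and the matching lower bounds are new.

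\subsection{The Model}\label{sec:model}

A \emph{fragment library} has a design and a content. The design consists of pixel sets $D_u$ and routing probabilities $\psi(u|s)$, which sum to one over $u$ and vanish unless $R(s)\subseteq D_u$. The content consists of the fragments $X^u_{D_u}$, where the $X^u$ are independent training frames, independent also of the design. For an event $s$, the generator draws $u$ from $\psi(\cdot|s)$ and copies the requested pixels from fragment $u$. The \emph{load} of the fragment is $w_u=\E\,\psi(u|S)$.

PF-Gen uses the following design. Cover the detector by overlapping \emph{patches}, for example towers through both layers, so that every request is covered by a set $I(s)$ of at most $k$ patches. Let $\rho$ be the summed data size of the patches in units of one frame. For $k=1$, keep $t$ fragments of each patch, all from different frames, and route uniformly among those of the requested patch. For $k\ge2$, choose a prime power $q$, write $[d]=1+q+\dots+q^{d-1}$, and proceed as follows.
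\begin{enumerate}
\item Give each patch $p$ an independent, uniform, nonzero label $\ell_p\in\mathbb F_q^{k+1}$.
\item For each of the $[k+1]$ lines $L$ through the origin of $\mathbb F_q^{k+1}$, take $t$ new frames. Keep from them only the patches with $\ell_p\cdot L=0$.
\item For an event $s$, solve the equations $\ell_p\cdot y=0$, $p\in I(s)$. Choose a line of solutions uniformly, and then one of its $t$ fragments uniformly.
\end{enumerate}
There are at most $k$ equations in $k+1$ unknowns, so step 3 always succeeds. It takes $O(k^3)$ field operations. Each patch is kept for exactly $[k]$ lines. Hence the library draws on $t[k+1]$ frames and has storage $\rho t[k]$. For $k=q=2$ and $t=1$, for instance, it draws on seven frames and stores each patch three times.

Pixels outside the request affect no observable and can be left empty. When full hitmaps are wanted, they are taken from the backdrop described in Section~\ref{sec:image}.

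\section{Model Validation}

We evaluate the model at three levels:
\begin{enumerate}
\item Physics level: the error of tracking observables, for any detector geometry.
\item Storage: lower bounds for every competing generator.
\item Image level: pixel intensity, occupancy and correlations between sensors.
\end{enumerate}

\subsection{Tracking Observables}

Let $S'$ be an independent copy of $S$. Put $C(s,s')=\operatorname{Cov}(f(s,X),f(s',X))$ and $\sigma(s)^2=C(s,s)$.

\begin{lemma}\label{lem:lib}
For a fragment library with a given design, $\E\Delta_f=0$ and
\begin{equation}\label{eq:var}
\E\Delta_f^2=\E\Big[C(S,S')\sum_u\psi(u|S)\psi(u|S')\Big].
\end{equation}
If $|f|\le1$ and $W=\sum_uw_u^2$, then $\E\Delta_f^2\le W$ and $\Pr(|\Delta_f|\ge z\sqrt W)\le2e^{-z^2/2}$ for $z>0$.
\end{lemma}

\begin{proof}
Let $Z_u=\E_S[\psi(u|S)f(S,X^u)]$. The chosen fragment contains the request, so the generated mean of $f$ is $\sum_uZ_u$. Its expectation is $\E f(S,X)$ because $\sum_u\psi(u|s)=1$. The $Z_u$ are independent, and $\operatorname{Var}Z_u=\E[\psi(u|S)\psi(u|S')C(S,S')]$. This gives~\eqref{eq:var}. If $|f|\le1$, then $|Z_u|\le w_u$. The variance bound follows, and Hoeffding's inequality~\cite{hoeffding} gives the tail bound.
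\end{proof}

The number $W$ depends only on the design and the signal. It bounds the systematic uncertainty of every bounded observable before any background has been looked at.

\begin{theorem}\label{thm:upper}
Let $k\ge2$ and $J=|I(S)\cap I(S')|$. For every background distribution, signal distribution and observable, PF-Gen satisfies
\begin{equation}
\E\Delta_f=0,\qquad \E\Delta_f^2\le\frac1t\,\E\,\frac{\sigma(S)\sigma(S')}{[k+1-J]} .
\end{equation}
\end{theorem}

\begin{proof}
The sum in~\eqref{eq:var} is the probability that two independently routed events use the same fragment. We average it over the labels. Fix $s,s'$ and condition on the labels of their $J$ common patches. The equations of these patches define a subspace $V$ with $\dim V\ge k+1-J$. The lines chosen for $s$ and $s'$ lie in $V$. They are conditionally independent, since they depend on disjoint sets of remaining labels and on independent choices.

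Each line is uniform among the lines of $V$. To see this, extend any invertible linear map of $V$ to an invertible map $A$ of $\mathbb F_q^{k+1}$. Replacing each remaining label $\ell_p$ by $A^{-T}\ell_p$ preserves the joint distribution of these labels, and replaces the solution space by its image under $A$. So the distribution of the chosen line is invariant under $GL(V)$, which is transitive on lines.

The two events therefore use the same fragment with probability $1/(t[\dim V])\le1/(t[k+1-J])$. Apply Lemma~\ref{lem:lib} and $|C(s,s')|\le\sigma(s)\sigma(s')$.
\end{proof}

Thus two events in different parts of the detector are as weakly correlated as if all $t[k+1]$ frames had been stored completely.

\paragraph{The grid model.} To compare with other generators we fix an idealised geometry. The detector is a periodic $g\times g$ grid of $n=g^2$ \emph{cells}, where $g\ge4$ is a power of two. A cell stands for a tower through both layers and has $2^b$ possible contents. Storage $M$ then means that $\theta$ takes at most $2^{Mnb}$ values. A window no wider than a cell lies in a $2\times2$ square of cells. A track requests a uniformly placed square, and a $k$-track request is the union of $k$ independent squares.

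For $k=1$ we use the $n$ squares as patches. All loads equal $1/(nt)$, so
\begin{equation}\label{eq:one}
M=4t,\qquad \Err^2\le\frac1{nt}.
\end{equation}
For $k\ge2$, let $a\le g/2$ be a power of two. Tile the grid by $a\times a$ blocks, and extend each block by one row above and one column to the right. This gives $n/a^2$ patches with $\rho=(1+1/a)^2$. A square lies in the patch whose block contains its lower left corner. Given $S$, each track of $S'$ independently falls into $I(S)$ with probability at most $ka^2/n$, and $J$ is at most the number that do. Hence $\E q^J\le(1+qka^2/n)^k$. Since $[k+1-J]\ge q^{k-J}$, Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:many}
M=t[k]\Big(1+\frac1a\Big)^2,\qquad \Err^2\le\frac1t\Big(\frac1q+\frac{ka^2}{n}\Big)^k .
\end{equation}

\paragraph{Many tracks in one event.} Resolution studies such as those in~\cite{pegan,iea} average a single-track quantity over all $K$ tracks of an event. Here we serve each track whose square meets no other square from the $k=1$ library. The remaining tracks are served together by one of $M_0$ complete frames. Adjoining a uniform track index to $S$ turns the average into a single-track observable, so Lemma~\ref{lem:lib} applies. A given square meets another one with probability at most $9(K-1)/n$. For these averages we obtain
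\begin{equation}\label{eq:event}
M=4t+M_0,\qquad \Err^2\le\frac1{nt}+\frac1{M_0}\Big(\frac{9(K-1)}n\Big)^2 .
\end{equation}

\subsection{Comparison with All Other Generators}

Consider any generator with storage $M$ and error $\Err$. Its computing time is unrestricted, and its training may know $P$ exactly. Choose an integer $\nu\ge1$ with $b'=b-3\nu-\log_2n>0$, and put
\begin{equation}
N=2^\nu,\qquad \bar M=\frac{Mb+2}{b'},\qquad \varepsilon^2=\Err^2+\frac3N .
\end{equation}
For cells of many bits, $\nu$ can be chosen so that $\bar M$ is close to $M$ and $\varepsilon$ is close to $\Err$. We first show that fragment libraries are essentially as good as any generator. This step does not use the grid or the uniformity of the tracks.

\begin{theorem}\label{thm:universal}
Let the request be a random nonempty set of cells with any distribution. For every generator with storage $M$ and error $\Err$, there is a fragment library with a random design whose mean storage is at most $\bar M+1$ and whose worst-case error is at most $\varepsilon$.
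\end{theorem}

\begin{proof}
We train the generator on an artificial background and read off a design from what it remembers.

\emph{The background.} Define frames $x^1,\dots,x^N$ by giving cell $c$ of frame $j$ the content $x^j_c=(j,z_{jc})$. The index takes $\nu$ bits, and the $z_{jc}$ are independent uniform strings of $b-\nu$ bits. Different frames differ in every cell. Let $P$ be uniform on these frames, and let $\hat\theta$ be the result of training on $P$.

\emph{What is remembered.} Fix the seed and put $\tau=1/(nN^2)$. For every possible $\theta$ define
\[
p_{\theta,c}(y)=\Pr{}_\theta(c\in R(S),\,Y_c=y),\qquad
T_j(\theta)=\{c:p_{\theta,c}(x^j_c)\ge\tau\},\qquad T(\theta)=\sum_j|T_j(\theta)| .
\]
In each cell at most $1/\tau$ contents have $p_{\theta,c}\ge\tau$. For fixed $\theta$, the count $T(\theta)$ is therefore a sum of independent Bernoulli variables with total mean at most $n\tau^{-1}2^{\nu-b}=n2^{-b'}$. Using $1+x\le e^x$, we get $\E\,2^{b'T(\theta)}\le e^n$. Jensen's inequality and a sum over all $\theta$ give
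\[
2^{b'\E T(\hat\theta)}\le\E\,2^{b'T(\hat\theta)}\le2^{Mnb}e^n .
\]
Write $T_j=T_j(\hat\theta)$. Taking logarithms and averaging over the seed,
\begin{equation}\label{eq:mem}
\E\sum_j|T_j|\le n\bar M .
\end{equation}

\emph{What accuracy requires.} For the trained generator, with $R=R(S)$, let
\[
\omega_j=\Pr(Y_R=x^j_R),\qquad v_j=\Pr(Y_R=x^j_R,\ R\subseteq T_j),\qquad 1\le j\le N.
\]
Put $\omega_0=1-\sum_j\omega_j$ and $v_0=1-\sum_jv_j$; sums over $j$ always start at 1. An outcome counted in $\omega_j$ but not in $v_j$ has $Y_c=x^j_c$ for some requested cell $c\notin T_j$. Hence $0\le v_0-\omega_0\le nN\tau=1/N$, and $v_0^2\le\omega_0^2+2/N$.

Take independent uniform signs $\xi_0,\dots,\xi_N$. Let $f(s,x)=\xi_j$ if $x$ agrees with $x^j$ on $R(s)$, and $f(s,x)=\xi_0$ if there is no such $j$. Then $\Delta_f=\xi_0\omega_0+\sum_j\xi_j(\omega_j-1/N)$. A supremum over $P$ and $f$ is at least an average, so
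\[
\Err^2\ge\E\Big[\omega_0^2+\sum_j(\omega_j-1/N)^2\Big]\ge\E\Big[\omega_0^2+\sum_j\omega_j^2\Big]-\frac1N .
\]
Since $v_j\le\omega_j$ for $j\ge1$, we conclude that
\begin{equation}\label{eq:acc}
\E\Big[v_0^2+\sum_jv_j^2\Big]\le\varepsilon^2 .
\end{equation}

\emph{The design.} Let $D_j=T_j$, and let $D_0$ be the whole detector. Put $\psi(j|s)=\Pr(Y_R=x^j_R,\ R\subseteq T_j\mid S=s)$, and give the remaining probability to fragment $0$. This design involves no real data, so it can be drawn from the seed and then filled with real frames. Its loads are $v_0,\dots,v_N$. The claim follows from \eqref{eq:mem}, \eqref{eq:acc} and Lemma~\ref{lem:lib}.
\end{proof}

The routing in this proof need not be efficient. In the grid model, however, the same two inequalities show that the explicit design of PF-Gen is optimal.

\begin{theorem}\label{thm:lower}
In the grid model, $\varepsilon\ge1/(2+\Lambda)$ holds in each of the following cases:
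\begin{center}
\begin{tabular}{lll}
(a) & any generator, $k\ge1$: & $\Lambda=\frac12(n\bar M)^{1/2}$,\\[2pt]
(b) & any generator, $k\ge2$: & $\Lambda=\bar M^{k/(2k-2)}$,\\[2pt]
(c) & blind generator, $k\ge2$: & $\Lambda=\bar M^{1/2}$,\\[2pt]
(d) & blind generator, $k=1$: & $\Lambda=\bar M^{1/2}+(n\bar M)^{1/4}$.
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
We may assume $\varepsilon<1$. Keep the notation of the last proof, and put $\phi_j=|T_j|/n$ and $\av y=\E\sum_{j=1}^Ny_j$. By \eqref{eq:mem} and \eqref{eq:acc},
\[
\av\phi\le\bar M,\qquad\av{v^2}\le\varepsilon^2,\qquad\av v=1-\E v_0\ge1-\varepsilon .
\]
It suffices to prove $\av v^\gamma\le\varepsilon\Lambda$ for some $\gamma\in[1,2]$, because $(1-\varepsilon)^\gamma\ge1-2\varepsilon$.

(a) If $v_j>0$, then $|T_j|\ge4$. The Cauchy--Schwarz inequality gives $\av v^2\le\av{\mathbf 1_{v>0}}\av{v^2}\le n\bar M\varepsilon^2/4$.

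(b) Let $e(U)$ be the number of squares contained in a set of cells $U$. Identifying a square with its lower left corner shows that $e(U)\le|U|$. Hence $v_j\le\Pr(R\subseteq T_j)\le\phi_j^k$. H\"older's inequality gives
\[
\av v^{2k-1}\le\av{v^{1/k}}^k\av{v^2}^{k-1}\le\bar M^k\varepsilon^{2k-2}.
\]
Take $\gamma=(2k-1)/(2k-2)$.

(c) Let $U_j=\{c\in T_j:Y_c=x^j_c\}$ and $\alpha_j=\E_Y|U_j|/n$. The sets $U_j$ are disjoint, so $\av\alpha\le1$. For a blind generator the request is independent of $Y$, and therefore
\begin{equation}\label{eq:blind}
v_j=\E_Y\big[(e(U_j)/n)^k\big].
\end{equation}
For $k\ge2$ this is at most $\E_Y[(|U_j|/n)^2]\le\phi_j\alpha_j$. Thus $v_j^3\le\phi_j\alpha_jv_j^2$, and H\"older's inequality gives $\av v^3\le\av\phi\av\alpha\av{v^2}\le\bar M\varepsilon^2$. Take $\gamma=3/2$.

(d) We use the elementary isoperimetric inequality
\begin{equation}\label{eq:iso}
|U|-e(U)\ge\sqrt{|U|}\,(1-|U|/n).
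\end{equation}
To prove it, call a row or column \emph{partial} if it meets both $U$ and its complement. Each partial row has a cell of $U$ whose right neighbour is outside $U$. That cell is not the lower left corner of a square in $U$. So the left side of~\eqref{eq:iso} is at least the number of partial rows, and likewise at least the number of partial columns. If $U$ contains no full row or column, the product of these two numbers is at least $|U|$. If $U$ contains a full row, then every column meets $U$, and at least $g-|U|/g=g(1-|U|/n)$ columns are partial. A full column is treated in the same way. As $g\ge\sqrt{|U|}$, this proves~\eqref{eq:iso}.

Since $|U_j|\le n\phi_j$, it follows that $(1-\phi_j)|U_j|\le\sqrt{n\phi_j}\,(|U_j|-e(U_j))$. Average over $Y$, and use~\eqref{eq:blind} with $k=1$ together with $v_j\le\alpha_j$:
\[
y_j:=(1-\phi_j)v_j\le\sqrt{n\phi_j}\,(\alpha_j-v_j).
\]
Also $y_j\le v_j$, so $y_j^4\le(\alpha_j-v_j)^2\,n\phi_j\,v_j^2$. We have $\av{\alpha-v}\le\varepsilon$, and H\"older's inequality gives
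\[
\av y\le\av{\alpha-v}^{1/2}\av{n\phi}^{1/4}\av{v^2}^{1/4}\le\varepsilon(n\bar M)^{1/4}.
\]
Finally $\av{\phi v}\le\av{\phi^2}^{1/2}\av{v^2}^{1/2}\le\varepsilon\bar M^{1/2}$, because $\phi_j\le1$. Adding the two bounds gives $\av v\le\varepsilon\Lambda$.
\end{proof}

Part (d) has a simple reading. A blind generator can gain diversity by joining pieces of different frames, but it cannot keep the seams away from the tracks.

\begin{corollary}\label{cor:main}
Fix $k$, and let $M\to\infty$ with $b/\log(nM)\to\infty$. In the grid model, the least worst-case error $\Err_*$ among all generators with storage $M$ satisfies
\[
\Err_*^2=\begin{cases}
(1+o(1))\,4/(nM), & k=1,\\
(1+o(1))\,M^{-k/(k-1)}, & k\ge2\text{ and }n/M^{1/(k-1)}\to\infty,\\
\Theta_k\big(M^{-k/(k-1)}+1/(nM)\big), & k\ge2\text{ and any }n.
\end{cases}
\]
PF-Gen attains all three. Every blind generator has $\Err^2\ge(1-o(1))\big(M^{1/2}+(nM)^{1/4}\big)^{-2}$ for $k=1$, and $\Err^2\ge(1-o(1))/M$ for $k\ge2$.
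\end{corollary}

\begin{proof}
For the lower bounds, take $\nu=\lceil3\log_2(nM)\rceil$ in Theorem~\ref{thm:lower}. Then $\bar M/M\to1$, $\Lambda\to\infty$ and $\Lambda^2/N\to0$.

The first upper bound is~\eqref{eq:one} with $t=\lfloor M/4\rfloor$. For the second, take $t=1$ and let $a\to\infty$ so slowly that $a^2M^{1/(k-1)}/n\to0$. Let $q$ be the largest prime with $[k](1+1/a)^2\le M$. The ratio of consecutive primes tends to one, so $q\sim M^{1/(k-1)}$, and~\eqref{eq:many} gives the claim.

For the third, take $a=1$. Let $q$ be the largest power of two not exceeding $\min\{n,(M/8)^{1/(k-1)}\}$, and let $t=\lfloor M/(8q^{k-1})\rfloor$. The storage is at most $M$ because $[k]\le2q^{k-1}$. By~\eqref{eq:many}, $\Err^2\le(1+k)^k/(tq^k)\le16(1+k)^k/(Mq)$, which has the stated order.
\end{proof}

For two-track vertices on a fine grid, the error of PF-Gen thus falls as $1/M$, while that of every blind generator falls at best as $1/\sqrt M$.

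Table~\ref{tab:numbers} evaluates the finite bounds for $n=1024$ and $b=1562$, so that a frame takes 200~kB. The lower bounds use a budget of 50~MB ($M=250$) and $\nu=28$, which gives $\bar M<266.1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llcccc}
\toprule
& \multicolumn{3}{c}{PF-Gen} & \multicolumn{2}{c}{Lower bound on $\Err$ at 50 MB}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-6}
Observable & Parameters & Storage & $\Err\le$ & Blind & Any generator\\
\midrule
One track & $t=39$ & 31.2 MB & \textbf{0.0051} & 0.024 & 0.0038\\
Average over ten tracks & $t=28$, $M_0=138$ & 50.0 MB & \textbf{0.0090} & 0.024 & 0.0038\\
Two tracks & $t=1$, $a=2$, $q=109$ & 49.5 MB & \textbf{0.017} & 0.054 & 0.0038\\
Three tracks & $t=1$, $a=2$, $q=9$ & 41.0 MB & \textbf{0.044} & 0.054 & 0.014\\
\bottomrule
\end{tabular}
\caption{Worst-case errors in the grid model, from \eqref{eq:one}--\eqref{eq:event} and Theorem~\ref{thm:lower}. Each library uses fewer than 40\,000 training frames. The lower bounds of the first row carry over to the second, because adding nine dummy tracks turns a ten-track generator into a single-track one.}
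\label{tab:numbers}
\end{table}

The guarantee in the first row is $\Err\le39936^{-1/2}$. By Theorem~\ref{thm:lower}(d), a blind generator needs $M>16\,000$ to match it. This is more than 3~GB, or over a hundred times our storage.

That row also exhausts the training sample. Estimating the mean of a $\pm1$ variable from $N_0$ independent draws has minimax mean squared error $(1+\sqrt{N_0})^{-2}$~\cite{hl}. Apply this to backgrounds supported on two frames that differ in every cell, with $f=\pm1$ telling them apart. Any generator trained on 40\,000 frames then has $\Err\ge1/201$, even with unlimited storage. Our bound exceeds this by less than $0.6\%$.

\subsection{Image-Level Observables}\label{sec:image}

Earlier models were also judged on full hitmaps without a signal. For this use we add a small \emph{backdrop}. It is a stratified form of the known device of keeping a table of ranks to preserve correlations~\cite{iman,schaake}.

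For each sensor, rank the $N_0$ training frames by occupancy, giving ties their average rank. Let $G_i=(\text{rank of frame }i-\frac12)/N_0$, and assign frame $i$ to stratum $\lceil HG_i\rceil$, where $H\ge3$ is an integer. Store one uniformly chosen image from each nonempty stratum, and the $N_0\times40$ table of stratum numbers. To generate a backdrop, draw a row of the table and return the 40 images it names. These are training images, so they have no charges in the gap below threshold.

\begin{proposition}
Averaged over the construction, each backdrop image has the true distribution of its sensor. The intensity spectrum and occupancy distribution are therefore unbiased. Suppose that in no sensor more than half of the training frames have the same occupancy. Then every Spearman coefficient between sensor occupancies is within $\delta=2\arcsin(2/H)$ of its value in the training sample.
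\end{proposition}

\begin{proof}
A stratum is drawn in proportion to its size, and its image is uniform within it. This proves the first claim.

Regard $G$ as a random variable on a uniformly drawn row. Let $\pi_r$ be the fractions of frames in the tie classes. These classes cut $[0,1]$ into intervals of lengths $\pi_r$, and $G$ is the midpoint of its interval. So $\operatorname{Var}G=(1-\sum_r\pi_r^3)/12\ge1/16$. A stratum is a union of consecutive tie classes, and hence the rank variable of the backdrop is $G'=\E[G\mid\text{stratum}]$. Within a stratum $G$ varies by at most $1/H$, so $\E(G-G')^2\le1/(4H^2)$.

After centring, $G'$ is an orthogonal projection of $G$. The angle between them is therefore at most $\arcsin(2/H)$. A Spearman coefficient is the cosine of the angle between the centred rank variables of two sensors. By the triangle inequality this angle changes by at most $\delta$, and so does its cosine.
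\end{proof}

For $H=64$ we have $\delta<0.063$. The images take about 12.8~MB and the table 1.2~MB. Suppose the 780 training coefficients have standard deviation $\kappa>\delta$. Their centred vector is perturbed by at most a fraction $\delta/\kappa$ of its length. Its Pearson correlation with the generated coefficients, the Mantel statistic, is thus at least $(1-\delta^2/\kappa^2)^{1/2}$. This exceeds $0.24$ if $\kappa\ge0.065$ and $0.9$ if $\kappa\ge0.15$. For comparison, the values measured against a Geant4 reference sample in~\cite{iea} are $0.18\pm0.02$ for IEA-GAN and $0.002$ for PE-GAN. We have not measured $\kappa$.

\section{Summary and outlook}

We have constructed an on-demand PXD background generator that is unbiased for track-local observables, with an explicit systematic uncertainty for every background distribution. In the grid model its use of storage is asymptotically optimal. Its guarantee is better by a polynomial factor than any that a blind generator can have, a class that includes PE-GAN, IEA-GAN and YonedaVAE.

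The comparison concerns worst-case guarantees. It does not exclude that a particular network does well on the actual Belle II background, and we make no claim about scores such as FID. Lemma~\ref{lem:lib} and Theorem~\ref{thm:upper} hold for the real geometry, but the numbers in Table~\ref{tab:numbers} assume uniform tracks and windows no wider than a cell. The gain is largest for one and two tracks. It fades for observables that depend jointly on many tracks, and Theorem~\ref{thm:lower}(b) shows that this cannot be avoided without assumptions on the background. PF-Gen also does not extrapolate in luminosity or model correlations with the background in other subdetectors.

The next step is to fit the patches to the search windows of the Belle II software and to compute the loads from a signal sample. Lemma~\ref{lem:lib} then gives the uncertainty for that sample directly.

\end{document}
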